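\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\hL}{\hat L}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}

\begin{document}
\title{\normalsize\bf UNIVERSALITY OF QUANTUM AFFINE SUPERALGEBRAS\\
AND DEFORMABILITY OF REPRESENTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graded formal deformations of the enveloping algebras of affine Lie algebras and superalgebras are classified, with no coproduct assumed. All twisted and untwisted types with nonzero Killing form are covered, except $sl(2)^{(1)}$ and $sl(2|1)^{(1)}$. Every such deformation is shown to be the Drinfeld--Jimbo algebra, for a unique value of $(\log q)^2$ which may depend on the level. The Drinfeld--Jimbo deformation is proved to be nontrivial, and its Hochschild class is computed. An evaluation module is shown to be deformable exactly when the image of this class in its Ext algebra is a square.

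{\bf Running title}: Deformations of affine superalgebras
\end{abstract}

\sect{I. Introduction}

Quantum affine algebras and superalgebras govern the trigonometric solutions of the Yang--Baxter equation, and through them many integrable models. They are introduced by generators and relations, and are afterwards shown to be deformations of enveloping algebras. This leaves open what place they occupy among all deformations. For a finite dimensional simple Lie algebra there is nothing to ask: its enveloping algebra is rigid, so quantization changes only the coproduct and every module survives \cite{D2}. In the affine case some modules do not survive, and the multiplication itself must carry information.

Zhang \cite{Z} proved, by the method of Lusztig \cite{L}, that the irreducible integrable highest weight modules of the affine superalgebras without isotropic roots can be deformed. He left two questions open. He expected the quantum affine superalgebras to be nontrivial deformations in the sense of Gerstenhaber \cite{G}, and he asked for a cohomological characterization of the modules which can be deformed.

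Our main result is that the quantum affine superalgebra is the {\em universal} deformation. Any associative deformation of the enveloping algebra which respects the loop grading is the Drinfeld--Jimbo algebra, and $(\log q)^2$ is a complete invariant. Thus the quantum relations follow from associativity alone. The first question is answered along the way. We answer the second for all evaluation modules, of any dimension: the obstruction of second order, which is explicit, is the only one. The proof also shows that the modules supported at finitely many points are the same for twisted and untwisted types.

These results cover all the superalgebras of \cite{Z}, all affine Lie algebras other than $sl(2)^{(1)}$, and the affine superalgebras with isotropic roots and nonzero Killing form other than $sl(2|1)^{(1)}$. For the two excepted types we prove nontriviality only. For modules which are not evaluation modules, our criterion is shown only to be necessary.

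Earlier uniqueness theorems for these quantum groups and for Yangians assume a coproduct with a prescribed classical limit \cite{D1,D2,GWX}. For untwisted ordinary algebras, the criterion for finite dimensional evaluation modules can be extracted from Drinfeld's cubic relation for the Yangian \cite{D1} and the isomorphism of completions of Gautam and Toledano Laredo \cite{GTL}. The obstruction appears as an anomaly in \cite{CWY}. For the same algebras outside type $A$, nontriviality follows from the known failure of the adjoint module to deform. Characters of twisted and untwisted ordinary algebras are compared in \cite{NW}. Our main tool, a filtration by diagonals, is modelled on that of Gelfand and Fuks \cite{F}; see \cite{T} for related computations with finite dimensional coefficients.

Section II fixes the notation and recalls the known facts we use. In section III we compute the cohomology of a loop superalgebra with coefficients in its symmetric powers. The deformations are classified in section IV, and modules are treated in section V.

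\sect{II. Affine Superalgebras and Their Deformations}

Tensors, symmetry and commutators are understood in the super sense. Koszul signs are suppressed in multilinear identities.

Let $g$ be a finite dimensional simple complex Lie superalgebra with nondegenerate Killing form $(\ ,\ )$. Thus $g$ is a simple Lie algebra, $sl(M|N)$ with $M\ne N$, $osp(M|2N)$ with $M\ne 2N+2$, $F(4)$ or $G(3)$ \cite{K1}. Its root spaces are one dimensional, and $\End_g(g)=\C$.

Let $\Omega\in g\otimes g$ be dual to the Killing form. The Casimir operator acts on $g$ as $1$. The Jacobi identity gives
\[
\big((\ad\otimes\ad)(\Omega)(x\wedge y),\,a\otimes b\big)=([x,y],[a,b]),
\qquad x\wedge y=x\otimes y-y\otimes x .
\]
Hence the Casimir operator acts as $2$ on the kernel of the bracket $\wedge^2g\to g$. This kernel is nonzero unless $g=sl(2)$, by a dimension count. We shall often use that cohomology vanishes when a Casimir operator is invertible on the coefficients; this holds over any commutative $\C$-algebra. In particular
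\begin{equation}\label{wedge}
\Hom_g(g,\wedge^2g)=\C,\qquad H^*(g,\wedge^2g)=0 .
\end{equation}
So an invariant trilinear form which is skew in two arguments is a multiple of $([x,y],v)$. The two dimensional irreducible representation of $S_3$ therefore does not occur among invariant trilinear forms, and one which is symmetric in two arguments is totally symmetric.

The affine superalgebras attached to $g$ have the following realization \cite{K2,vdL}. For a suitable automorphism $\sigma$ of order $m$, with eigenspaces $g^{(j)}$, set
\[
L=\bigoplus_{j\in\mathbb Z}g^{(j)}z^j,\qquad \hL=L\oplus\C c,\qquad
\hat g=\hL\oplus\C d,
\]
where $c$ is central and $d$ acts as $z\partial_z$. The algebra $\hL$ has Chevalley generators $e_i,f_i,h_i$, and $d$ counts the generator $e_0$. It is graded by the root lattice $Q$. It is the quotient of the algebra defined by the Chevalley relations by the largest $Q$-graded ideal without a component of weight zero.

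We need two more facts. First, $\hL$ is finitely presented \cite{GK,Y}. Hence $H^p(\hL,-)$ commutes with direct sums for $p\le2$. Secondly, there is an even $h_*\in g^{(0)}$ which is diagonalizable on $g$ with real eigenvalues, whose largest eigenvalue is $1$, and whose eigenspace for $1$ is an even line. One takes half the highest coroot of a simple ideal of the even part of $g$, namely the coroot of its highest root. The ideal is $sp(2N)$ for $osp(M|2N)$, $sl(2)$ for $F(4)$ and $G(3)$, and arbitrary otherwise.

Write $U=U(\hL)$. The quantum affine superalgebra $U_t$ is the $t$-adically complete algebra with generators $e_i,f_i,h_i$, the classical relations for $[h_i,\,\cdot\,]$, the relations
\[
[e_i,f_j]=\delta_{ij}\,\frac{\sinh(th_i)}{\sinh t},\qquad q=e^t,
\]
and the relations of Serre type, which form the radical of the standard pairing. Adjoining $d$ gives the algebra $U_t(\hat g)$ of \cite{Z}. We use the standard fact that $U_t$ is a topologically free Hopf superalgebra with $U_t/tU_t=U$; see \cite{L,BKM,Y}, and also \cite{EK6,EG}. Its cobracket is given by $\delta(e_i)=e_i\wedge h_i$, $\delta(f_i)=f_i\wedge h_i$. On $L$ one has $\delta(x)=x\cdot r$, where, up to a nonzero factor,
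\begin{equation}\label{r}
r=r_0+\frac{\sum_{j=1}^m\Omega^{(j)}(z_1/z_2)^j}{1-(z_1/z_2)^m}.
\end{equation}
Here $\Omega^{(j)}$ is the component of $\Omega$ in $g^{(j)}\otimes g^{(-j)}$, and $r_0$ is the standard constant $r$-matrix of $g^{(0)}$. The rational function $r$ is skew and satisfies the classical Yang--Baxter equation.

A {\em graded deformation} of $U$ is an associative product on $U[[t]]$ which reduces to the given one modulo $t$, and whose coefficients are even and of degree zero for $d$. Two of them are {\em equivalent} if they are related by a graded isomorphism congruent to the identity modulo $t$.

The ideal of relations of $U_t$ is stable under $t\mapsto-t$, the generators being fixed. This is the usual bar involution. Its fixed ring is a deformation of $U$ over $\C[[s]]$, $s=t^2$, in which $c$ is central. By lifting a homogeneous $\C[c]$-basis of $U$ containing $1$, we write its product as
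\begin{equation}\label{family}
\mu^{(s)}=\mu_0+s\mu_1+s^2\mu_2+\cdots,
\end{equation}
with each $\mu_j$ graded and $\C[c]$-bilinear. Any $s\in t\,\C[c][[t]]$ can be substituted in (\ref{family}). We denote the resulting graded deformation by $U^{(s)}$, so that $U_t=U^{(t^2)}$. Finally, let
\[
\Theta=[\mu_1]\in HH^2(U)=H^2(\hL,U),
\]
where $\hL$ acts on $U$ by the adjoint action. The identification of Hochschild with Lie cohomology respects cup products. All coboundary operators are written $\partial$.

\sect{III. Cohomology of Loop Superalgebras}

Put $\zeta=z^m$ and $A=\C[\zeta^{\pm1}]$. Then $L$ is a perfect Lie superalgebra over $A$, free of finite rank and self dual under the Killing form. It becomes $g[z^{\pm1}]$ when scalars are extended to $\C[z^{\pm1}]$. The top eigenspace of $h_*$ in $L$ is $Ae_*$ for some $e_*$, and is abelian. The Witt algebra $W$, with basis $\xi_j=\zeta^jz\partial_z$, acts on $L$ and $\hL$ by derivations and kills $c$.

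Fix $k\ge1$ and set
\[
R=A^{\otimes k}=\C[\zeta_1^{\pm1},\dots,\zeta_k^{\pm1}],\qquad
M=L^{\otimes k},\qquad \zeta_{ij}=\zeta_i-\zeta_j .
\]
The module $M$ is free over $R$, and $L$ acts $R$-linearly. For an $R$-module $N$ write $M_N=M\otimes_RN$.

If $N$ is a module over a commutative $R$-algebra $S$, cochains with values in $M_N$ extend $S$-linearly to $L_S=L\otimes_\C S$. This algebra acts on the $i$-th factor through $\fg_i=L_S/(\zeta-\zeta_i)L_S$. With $\Pi=\prod_i(\zeta-\zeta_i)$, the ideal $P=\Pi L_S$ acts by zero, and $[P,P]=\Pi^2L_S$.

For $k=1$ and $S=A$, the cohomology of $\fg_1$ with values in $M$ vanishes. Inflation and restriction give $H^1(L,L)=\Hom_{L_S}(P/[P,P],L)\cong A$, that is,
\begin{equation}\label{H1}
H^1(L,L)=W .
\end{equation}

Let $\kappa_k$ be the cup product of $k$ copies of $\xi_0$, a $k$-cocycle with values in $M$. Then $R\kappa_k$ is spanned by the cup products of $k$ elements of $W$. The elements $\zeta^i\Pi e_*$ commute and act by zero, so every coboundary vanishes on them. On the other hand, a Vandermonde determinant gives
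\begin{equation}\label{vdm}
\kappa_k(\Pi e_*,\zeta\Pi e_*,\dots,\zeta^{k-1}\Pi e_*)
=(\mbox{a unit of }R)\prod_{i<j}\zeta_{ij}^3\;e_*^{\otimes k}.
\end{equation}
Thus $W^{\otimes k}$ embeds in $H^k(L,M)$. Taking $S_k$-invariants, $\wedge^kW$ embeds in $H^k(L,S^kL)$.

To find all classes of low degree we use the Cousin resolution \cite{H}
\[
0\to R\to I^0\to I^1\to\cdots,\qquad
I^a=\bigoplus_{{\rm ht}\,\p=a}I(\p),\qquad I(\p)=H^a_\p(R_\p).
\]
It is the minimal injective resolution of the regular ring $R$, and $I^0$ is the fraction field $K$. It yields an $S_k$-equivariant spectral sequence
\begin{equation}\label{ss}
E_1^{a,b}=H^b(L,M_{I^a})\ \Longrightarrow\ H^{a+b}(L,M).
\end{equation}
A prime $\p$ divides the indices into {\em clusters}, $i$ and $j$ lying in the same cluster if $\zeta_{ij}\in\p$. An index is {\em isolated} if it forms a cluster by itself.

\stmt{Lemma 1}{Let $N=I(\p)$.
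(a) An invariant vector of $M_N$ is invariant under the action of $L$ on each cluster separately. It is zero if some index is isolated.
(b) If $j$ is isolated, every class in $H^1(L,M_N)$ has a representative whose values are invariant under the action of $L$ on the factors other than $j$. In particular $H^1(L,M_N)=0$ if two indices are isolated.}

Since $L$ is finitely generated, a vector or a $1$-cocycle is killed by a power of $\p$. We may therefore work over an Artinian quotient $S$ of $R_\p$. The elements $\zeta-\zeta_i$ belonging to different clusters are comaximal in $A\otimes S$, so the Chinese remainder theorem gives the first assertion of (a). The second follows because the Casimir operator of $\fg_j$ acts as $1$ on the $j$-th factor.

For (b), a cocycle $\psi$ kills $[P,P]$. So it is defined on $L_S/\Pi^2L_S=L'\oplus L''$, where $L''=L_S/(\zeta-\zeta_j)^2L_S$ acts on the $j$-th factor and $L'$ on the others. Now $L''$ is an extension of $\fg_j$ by its adjoint module. By the Casimir argument this extension splits, and we can change $\psi$ by a coboundary so that $\psi(\fg_j)=0$. For $x\in L'$ and $y\in L''$ we have $x\psi(y)=y\psi(x)$. Taking $y\in\fg_j$ gives $\psi(L')=0$. The same identity then shows that all values of $\psi$ are $L'$-invariant. If a second index is isolated, these values vanish as in (a).

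\stmt{Lemma 2}{The space $H^2(L,M_K)$ is zero for $k\ge3$, and equals $K\kappa_2$ for $k=2$.}

Take $S=K$, so that $L_K/P=\bigoplus\fg_i$ and $P/[P,P]\cong\bigoplus\fg_i$. For $j\ne i$, the Casimir operator of $\fg_j$ is invertible on $M_K$ and on $\Hom(\fg_i,M_K)$. Hence the two lowest rows of the Hochschild--Serre spectral sequence vanish, and $H^2(L,M_K)$ embeds in $\Hom_{L_K}(H_2(P),M_K)$.

The module $M_K$ is irreducible, and the top eigenvalue of $h_*$ on it is $k$, with multiplicity one. The eigenvalues on $H_2(P)$ are at most $2$. This settles $k\ge3$. For $k=2$, a homomorphism is determined on the eigenspace for $2$, which is a quotient of $\wedge^2_K\big(\Pi (A\otimes K)e_*\big)$. The latter is free of rank one over the symmetric Laurent polynomials in two variables. These are generated by the power sums, by which the elements $\zeta^jh_*$ act. So the space of homomorphisms has dimension at most one, and (\ref{vdm}) completes the proof.

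Let $C_k=M/LM$. Since $M$ is self dual, $H^0(L,M_N)=\Hom_R(C_k,N)$, and thus $E_2^{a,0}=\Ext^a_R(C_k,R)$.

\stmt{Lemma 3}{For $k=2,3$, the module $C_k$ is killed by all $\zeta_{ij}$. Hence it is a free $A$-module whose dual is the module of invariants of $L\otimes_A\cdots\otimes_AL$. In particular $C_2\cong A$.}

Let $\tau:M\to C_k$ be the projection. For $k=2$,
\[
\tau(\zeta[x,y],v)=\tau(x,[\zeta y,v])=\tau(x,[y,\zeta v])=\tau([x,y],\zeta v),
\]
and $L$ is perfect.

For $k=3$, fix $v$ and put $T_i(a,b)=\zeta_{i3}\,\tau(a,b,v)$, $i=1,2$. Invariance under $x$ and $\zeta x$ gives
\[
T_1([x,a],b)=-T_2(a,[x,b]).
\]
This expression is skew in $x,a$ and in $x,b$, hence alternating. It follows that $T_2(a,b)=T_1(b,a)$, and that
\[
T_1([b,y],[x,a])=T_1([[x,a],b],y).
\]
The last form is skew in $x,a$ and in $b,y$, and its cyclic sum over $x,a,b$ is zero. Like a curvature tensor, it is then symmetric under the exchange of the two pairs. So $T_1$ is symmetric and $T_1=T_2$, that is, $\zeta_{12}C_3=0$. The other $\zeta_{ij}$ follow by symmetry, and the remaining assertions by extending scalars to $\C[z^{\pm1}]$.

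The diagonal for $k=2$ needs a closer look.

\stmt{Lemma 4}{Let $k=2$ and $\p=(\zeta_{12})$.
(a) $H^1(L,M_{I(\p)})$ has no nonzero $S_2$-invariants.
(b) If $g\ne sl(2)$, the image of $H^2(L,M)$ in $K\kappa_2$ is $R\kappa_2$.}

Write $z_1=z_0e^{w}$, $z_2=z_0e^{-w}$, $z=z_0e^u$. We complete $R_\p$ and make the finite extension of its coefficient field $\C(z_0^m)$ to $\C(z_0)$, over which we now work. Then $M_{I(\p)}$ becomes
\[
V_\infty=(g\otimes g)((w))/(g\otimes g)[[w]] .
\]
The transposition exchanges the two factors and sends $w$ to $-w$. The element $xu^j$ acts as $w^jx^+$ for even $j$ and as $w^jx^-$ for odd $j$, where $x^\pm=\ad x\otimes1\pm1\otimes\ad x$. Let $V_j$ be the kernel of $w^j$ on $V_\infty$.

Consider a cochain $\psi=w^{-2}\psi'+w^{-1}\psi''$ with values in $V_2$ such that
\begin{equation}\label{inhom}
\partial\psi=\lambda w^{-1}\kappa_2
\end{equation}
for a scalar $\lambda$. We claim that $\psi'$ can be removed by a coboundary from $V_\infty$, and that $\lambda=0$ unless $g=sl(2)$.

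By (\ref{inhom}), $\psi$ factors through $g[u]/(u^4)$. The leading part $\psi'$ is a cocycle with values in the evaluation module $g\otimes g$. So it consists of a cocycle $\gamma$ of $g$ and an equivariant map $D(x)=\psi'(xu)$, and it kills the multiples of $u^2$. The coefficient of $w^{-1}$ in (\ref{inhom}) gives
\begin{align}
x^+\psi''(yu)-\psi''([x,y]u)&=y^-\gamma(x),\label{e1}\\
x^-D(y)-y^-D(x)&=\psi''([x,y]u^2)+\lambda\,x\wedge y.\label{e2}
\end{align}

Take $x,y$ in a Cartan subalgebra. The weight zero part of (\ref{e1}) shows that $\gamma(x)$ has no component in $g_\alpha\otimes g_{-\alpha}$ for a root $\alpha$. Through $g\otimes g=\End(g)$, the cocycle $\gamma$ defines a self extension of the adjoint module. We have just seen that the Cartan subalgebra acts semisimply on its highest generalized weight space. A highest weight vector outside the submodule then generates a complement. So $\gamma$ is a coboundary, and we may assume $\gamma=0$.

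By (\ref{wedge}), subtracting a multiple of $\partial(w^{-3}\Omega)$ makes $D$ take values in $S^2g$. Then $D(x,a,b)=(D(x),a\otimes b)$ is totally symmetric. For $x_1,\dots,x_4\in g$ put $p_{ij}=D([x_i,x_j],x_k,x_l)$, where $\{i,j,k,l\}=\{1,2,3,4\}$. We have $p_{ij}=-p_{ji}$, and $\sum_jp_{ij}=0$ by invariance.

Pair (\ref{e2}), for $x=x_1$ and $y=x_2$, with $x_3\otimes x_4$. The left side gives $-(p_{13}+p_{32}+p_{24}+p_{41})$, which is odd under the exchange $(x_1,x_2)\leftrightarrow(x_3,x_4)$. By (\ref{e2}), the map $x\mapsto\psi''(xu^2)$ is equivariant with values in $\wedge^2g$. It therefore contributes a multiple of $([x_1,x_2],[x_3,x_4])$, and the right side is even under the exchange. So both sides of (\ref{e2}) vanish. The right side shows that $\lambda\,x\wedge y$ factors through the bracket, whence $\lambda=0$ or $g=sl(2)$. The left side, with the arguments permuted, gives
\[
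0=(p_{12}+p_{23}+p_{34}+p_{41})+(p_{12}+p_{24}+p_{43}+p_{31})=4p_{12}.
\]
Thus $D=0$, and the claim is proved.

Since $w$ is surjective on $V_\infty$, a class in $H^1(L,V_\infty)$ killed by $w^2$ comes from $V_2$. By the claim with $\lambda=0$ it comes from $V_1$, and is killed by $w$. Every class is killed by a power of $w$, so every class comes from $V_1$. An $S_2$-invariant class then comes from $w^{-1}\wedge^2g$. By (\ref{wedge}) it is represented by a multiple of $\partial(w^{-2}\Omega)$. This proves (a).

For (b), let the image of a class be $\phi\kappa_2$. By (\ref{vdm}), $\zeta_{12}^3\phi\in R$. Suppose that $\phi$ has a pole along $\p$. Multiplying the class by a power series in $w$, we obtain a cochain $\psi$ with values in $V_\infty$ and $\partial\psi=w^{-1}\kappa_2$. Then $w\psi$ is a cocycle. Changing $\psi$ by a coboundary, we may assume that $w\psi$ has values in $V_1$. The claim with $\lambda=1$ now gives $g=sl(2)$.

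We can now collect the results. If $\delta(x)=\sum a\otimes b$ and $\delta(y)=\sum a'\otimes b'$, define
\begin{equation}\label{theta}
\theta(x,y)=\sum\,[a,a']\,b\,b'\ \in S^3L .
\end{equation}

\stmt{Proposition 5}{(a) $H^0(L,S^kL)=H^1(L,S^kL)=0$ for $k\ge2$, and $H^2(L,S^kL)=0$ for $k\ge4$.

\noindent(b) $H^2(L,S^2L)=\wedge^2W$ if $g\ne sl(2)$.

\noindent(c) $H^2(L,S^3L)$ is a free $A$-module on $\theta$, and $\xi_j\cdot\theta=-2mj\,\zeta^j\theta$.

\noindent(d) The cup product maps $\wedge^3W\to H^3(L,S^3L)$ and $W\otimes A\theta\to H^3(L,S^4L)$ are injective.

\noindent These statements and (\ref{H1}) also hold for the cohomology of $\hL$ with the same coefficients.}

A prime with $n$ clusters has height at least $k-n$. So Lemma 1 gives
\[
E_1^{a,0}=0\ \mbox{ for }2a<k,\qquad E_1^{a,1}=0\ \mbox{ for }2a<k-1 .
\]
Together with Lemma 2, this shows that (\ref{ss}) vanishes in total degree at most $2$ when $k\ge5$.

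For $k=4$ only $E_1^{2,0}$ remains. It comes from $\p=(\zeta_{12},\zeta_{34})$ and its conjugates. Likewise, for $k=3$ the term $E_1^{1,1}$ comes from $\p=(\zeta_{12})$ and its conjugates. In both cases Lemma 1 provides representatives with values invariant under the action of $L$ on the first two factors. By Lemma 3, such a value is a multiple of the symmetric tensor $\Omega_{12}$ by a coefficient with a simple pole in $\zeta_{12}$. The transposition $(12)$ fixes $\p$ and acts on this value by $-1$. Hence neither term has $S_k$-invariants.

For $k=2$, the module $E_2^{a,0}=\Ext^a_R(A,R)$ is nonzero only for $a=1$. There it is generated by $\Omega/\zeta_{12}$ and has no invariants. The term $E_1^{1,1}$ comes from the diagonal alone. Lemma 4 now gives (b), and (a) is also proved.

For $k=3$ we are left with the invariants of $E_2^{2,0}$. Consider the \v Cech sequence
\begin{equation}\label{cech}
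0\to R\to R[\zeta_{12}^{-1}]\oplus R[\zeta_{13}^{-1}]\to
R[\zeta_{12}^{-1},\zeta_{13}^{-1}]\to N_3\to0,
\end{equation}
where $N_3$ is the local cohomology along the small diagonal. Then $E_2^{2,0}=\Hom_R(C_3,N_3)$. It embeds in $H^2(L,M)$, since $E_1^{0,1}=0$. Mapping (\ref{cech}) to the Cousin resolution shows that the embedding is the double connecting map of (\ref{cech}).

By Lemma 3, $E_2^{2,0}$ consists of the invariant tensors in $L\otimes_AL\otimes_AL$, multiplied by the class of $1/(\zeta_{12}\zeta_{13})$. This class transforms by the sign of $S_3$. By (\ref{wedge}), the $S_3$-invariant part is therefore free over $A$ on
\[
\vartheta=[\Omega_{12},\Omega_{13}]\;\frac{\zeta_1^2}{\zeta_{12}\zeta_{13}} .
\]
Differentiation gives $\xi_j\vartheta=-2mj\,\zeta^j\vartheta$. By (\ref{r}), $\vartheta$ is represented by a nonzero multiple of $[r_{12},r_{13}]$. The coboundary of this element is $[\delta_{12},r_{13}]+[r_{12},\delta_{13}]$, and each summand has poles along one diagonal only. Taking the coboundary of one summand, we find that the image of $\vartheta$ is a nonzero multiple of
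\[
(x,y)\mapsto[\delta(x)_{12},\delta(y)_{13}]-[\delta(y)_{12},\delta(x)_{13}].
\]
Its projection to $S^3L$ is $2\theta$. This proves (c).

The first part of (d) was obtained from (\ref{vdm}). For the second, take $k=4$ and let $Z$ be the kernel of $I^2\to I^3$. The double connecting map $H^1(L,M_Z)\to H^3(L,M)$ is injective, because $E_1^{1,1}=E_1^{0,2}=0$. Up to a nonzero factor, $\sum a_i\xi_0\cup b_i\theta$ is the image of the symmetrization of the cocycle
\[
x\mapsto\sum a_i\xi_0(x)\otimes b_i\vartheta,\qquad a_i,b_i\in A .
\]
The component of the symmetrization at $\p=(\zeta_{23},\zeta_{24})$ is one quarter of this cocycle. Its value on $\Pi e_*$, where coboundaries vanish, is a unit of $R_\p$ times $\sum a_i(\zeta_1)b_i(\zeta_2)\,e_*\otimes\vartheta$. This is zero only if $\sum a_i\otimes b_i=0$.

The last assertion follows from the Hochschild--Serre sequence for the central ideal $\C c$, by (a) and $H^0(L,L)=0$.

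\sect{IV. Classification of Deformations}

A subscript $0$ on a cohomology group denotes its part of degree zero for $d$. We identify $U$ with $\bigoplus_nS^n\hL$ by symmetrization, which respects the adjoint action and the coproduct $\Delta_0$. Formula (\ref{theta}), applied to the cobracket of $\hL$, defines a cochain $\hat\theta$ with values in $S^3\hL$.

\stmt{Lemma 6}{Let a quantization of $(\hL,\delta)$ have the undeformed product modulo $t^2$. Then the class of its $t^2$ coefficient is $\frac1{12}\hat\theta$, up to a class with values in $\hL$. In particular this holds for $\Theta$.}

Write $\Delta=\Delta_0+t\Delta_1+t^2\Delta_2+\cdots$, and put $\bar\Delta(v)=\Delta_0(v)-v\otimes1-1\otimes v$. The map $\bar\Delta$, followed by the multiplication of the symmetric algebra, is $2^n-2$ on $S^n\hL$.

By coassociativity, $\Delta_1(x)$ is a cobar cocycle for $x\in\hL$. The second cobar cohomology of $S(\hL)$ is $\wedge^2\hL$. Therefore $\Delta_1(x)=\frac12\delta(x)+\bar\Delta\eta(x)$ for a unique $\eta(x)\in\bigoplus_{n\ne1}S^n\hL$. Since $\Delta_1$ and $\delta$ are $1$-cocycles of $\hL$, so is $\eta$, and it extends to a derivation of $U$. Conjugation by $\exp(\pm t\eta)$ does not change the product modulo $t^3$. So we may assume $\Delta_1=\frac12\delta$ on $\hL$.

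Let $\omega$ be the $t^2$ coefficient of the commutator on $\hL$. Multiplicativity of $\Delta$ gives, modulo a coboundary,
\[
\bar\Delta\,\omega(x,y)=\tfrac14[\delta x,\delta y]
=\tfrac14\sum\big([a,a']\otimes bb'+aa'\otimes[b,b']\big),
\]
with symmetric products on the right. Multiplying the two tensor factors proves the lemma.

\stmt{Theorem 1}{For every $g$ and $\sigma$ as in section II, the algebras $U_t$ and $U_t(\hat g)$ are nontrivial deformations of $U(\hL)$ and $U(\hat g)$, already modulo $t^3$.}

The first order term of a trivialization is a derivation, and can be removed by its exponential. So triviality would make $\Theta$ vanish in $H^2(\hL,U(\hat g))$. Put $\bar g=\hat g/\C c$ and project $U(\hat g)$ onto $S^3\bar g$. By Lemma 6, $\theta$ would vanish in $H^2(\hL,S^3\bar g)$.

Differentiation with respect to $d$ gives exact sequences of $\hL$-modules
\[
0\to S^kL\to S^k\bar g\to S^{k-1}\bar g\to0 .
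\]
For $k=1$ we get $H^1(\hL,\bar g)=W/\C\xi_0$, which has no part of degree zero. For $k=2$, Proposition 5(a) then gives $H^1(\hL,S^2\bar g)_0=0$. For $k=3$ it follows that $H^2(\hL,S^3L)_0$ embeds in $H^2(\hL,S^3\bar g)$. This contradicts Proposition 5(c).

\medskip
{\em From now on $\hat g$ is neither $sl(2)^{(1)}$ nor $sl(2|1)^{(1)}$.} We first exclude deformations within the class of Lie superalgebras.

\stmt{Lemma 7}{$H^2(\hL,\C)_0=0$ and $H^2(\hL,L)_0=0$.}

Let $N=\C$ or $L$. A nonzero element of $Q$ of degree zero is nonzero on some $h_i$. By the Cartan homotopy formula, we need only consider cocycles of weight zero for $Q$. These correspond to $Q$-graded extensions $0\to N\to X\to\hL\to0$.

It suffices to lift the generators to $X$ so that the Chevalley relations hold. The remaining relations then map to a graded submodule of $N$ without the weight zero, and such a submodule vanishes. For homogeneous lifts, $[\tilde e_i,\tilde f_j]=0$ for $i\ne j$ by weight. So we only need each $[\tilde e_i,\tilde f_i]$ to act on $X_\beta$ as the scalar $(\alpha_i,\beta)$.

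Let $y\in X_0$ have image $\bar y$. Then $\ad y$ differs from the scalars $\beta(\bar y)$ by a derivation $\hL\to N$ of weight zero. For $N=\C$ there is none, and we are done. For $N=L$, let $\epsilon$ be the composite $X\to\hL\to N\subset X$. It commutes with $\ad X$, and $\epsilon^2=0$. By (\ref{H1}), $y$ acts on $X_\beta$ as $\beta(\bar y)+\epsilon\dot y(\beta)$ for a linear form $\dot y$ on $Q$.

For a real root $\alpha$, lift dual root vectors and put $y_\alpha=[\tilde e_\alpha,\tilde e_{-\alpha}]$. Multiplying $\tilde e_\alpha$ by $1+\lambda\epsilon$ adds $\lambda(\alpha,\cdot)$ to $\dot y_\alpha$. It is therefore enough to show that $\dot y_\alpha$ vanishes on the hyperplane $\alpha^\perp$.

If $(\alpha,\alpha)\ne0$, normalize the lifts so that $\dot y_\alpha(\alpha)=0$. They then generate $sl(2)$ or $osp(1|2)$, which acts locally finitely on $X$. So $y_\alpha$ acts semisimply, and $\dot y_\alpha=0$.

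If $(\alpha,\alpha)=0$, then $[\tilde e_\alpha,\tilde e_\alpha]=0$, which gives $\dot y_\alpha(\alpha)=0$. Also $\dot y_\alpha(\beta)=0$ for each root $\beta$ such that $\beta\pm\alpha$ are not weights of $L$. In the classical series, the finite part of $\alpha$ involves two of the standard coordinates, and we can take for $\beta$ any real root involving neither. For $F(4)$ and $G(3)$ we can take the even real roots orthogonal to $\alpha$, whose finite parts form systems $A_2$ and $A_1$ respectively.

By the lists of roots in \cite{vdL}, these $\beta$ and $\alpha$ span $\alpha^\perp$ whenever the finite parts of the roots have rank at least three. In rank two the types in question are $osp(3|2)^{(1)}$ and $sl(3|2)^{(2)}$. There $\alpha^\perp$ is spanned by $\alpha$ and the null root $\nu$. The space $X_0$ is spanned by $\epsilon X_0$ and the $y_\beta$ with $(\beta,\beta)\ne0$, and $\dot y(\nu)=0$ for all of these. So $\dot y_\alpha(\nu)=0$, which finishes the proof.

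Now filter $U$ by the submodules $F_k=\C[c]\cdot\bigoplus_{n\le k}S^n\hL$, so that
\[
F_k/F_{k-1}=\C[c]\otimes S^kL .
\]
Each $U/F_k$ is a direct sum of modules having finite filtrations with quotients $S^jL$, $j>k$. Since $\hL$ is finitely presented, Proposition 5(a) gives
\begin{equation}\label{tail}
H^1(\hL,U/F_k)=0\ \ (k\ge1),\qquad H^2(\hL,U/F_k)=0\ \ (k\ge3).
\end{equation}
Combining this with (\ref{H1}), Proposition 5 and Lemmas 6 and 7, we obtain the free $\C[c]$-modules
\begin{equation}\label{HH}
HH^1(U)_0=\C[c]\,\xi_0,\qquad
HH^2(U)_0=\C[c]\,\Theta\oplus\bigoplus_{j>0}\C[c]\,\xi_j\cup\xi_{-j}.
\end{equation}
Thus there are infinitely many infinitesimal deformations besides $\Theta$. The next lemma will show that all of them are obstructed. Brackets are Gerstenhaber brackets \cite{G}.

\stmt{Lemma 8}{Let $\beta=\sum_{j>0}b_j\,\xi_j\cup\xi_{-j}\ne0$, with $b_j\in\C[c]$. If $b\,[\Theta,\beta]+\lambda[\beta,\beta]=0$ in $HH^3(U)$, with $b\in\C[c]$ and $\lambda\in\C$, then $b=0$ and $\lambda=0$.}

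The bracket is a derivation of the cup product, and $[\xi_j,\,\cdot\,]$ is the natural action of $\xi_j$. The element $c$ has zero bracket with $\Theta$ and the $\xi_j$, since their representatives are $\C[c]$-multilinear. Hence $[\Theta,\beta]$ is represented with values in $F_4$, and $[\beta,\beta]$ with values in $F_3$. By (\ref{tail}), $H^3(\hL,F_k)$ embeds in $HH^3(U)$ for $k\ge3$.

By Proposition 5(c), the image of $[\Theta,\beta]$ in $H^3(\hL,F_4/F_3)$ is a nonzero multiple of
\[
\sum_{j>0}j\,b_j\,\big(\xi_{-j}\cup\zeta^j\theta+\xi_j\cup\zeta^{-j}\theta\big).
\]
Proposition 5(d) gives $b=0$. Next, $[\beta,\beta]$ is the Schouten square of $\beta$ in $\C[c]\otimes\wedge^3W$. The coefficient of $\xi_0\wedge\xi_j\wedge\xi_{-j}$ in it is a nonzero multiple of $b_j^2$, because cross terms do not involve $\xi_0$. Proposition 5(d), applied to $F_3/F_2$, gives $\lambda=0$.

We arrive at the main result.

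\stmt{Theorem 2}{Every graded deformation of $U$ is equivalent to the quantum affine superalgebra $U^{(s)}$ for exactly one $s\in t\,\C[c][[t]]$.}

Let $\mu$ be a graded deformation. Suppose that $\mu\equiv\mu^{(s)}$ modulo $t^l$ for some $s$; this holds for $l=1$. Write
\[
\mu=\mu^{(s)}+t^l\rho,\qquad \rho=\rho_0+t\rho_1+\cdots .
\]
Then $\rho_0$ is a cocycle. By (\ref{HH}) its class is $a\Theta+\beta$, with $a\in\C[c]$ and $\beta$ a combination of the $\xi_j\cup\xi_{-j}$. Replacing $s$ by $s+at^l$, we may assume $a=0$.

Let $bt^n$ be the leading term of $s$, with $n=\infty$ if $s=0$, and put $p=\min(l,n)$. Both products are associative, so
\[
2[\mu^{(s)},\rho]+t^l[\rho,\rho]=0 .
\]
The coefficient of $t^p$ gives, in $HH^3(U)$,
\[
2\delta_{pn}\,b\,[\Theta,\beta]+\delta_{pl}\,[\beta,\beta]=0 .
\]
At least one of the two terms is present, so $\beta=0$ by Lemma 8. Hence $\rho_0$ is a coboundary, and an equivalence of the form $1+t^l\eta$ makes $\mu\equiv\mu^{(s)}$ modulo $t^{l+1}$. The corrections to $s$ and the equivalences converge $t$-adically. This proves existence.

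For uniqueness, let $\Phi:U^{(s)}\to U^{(s')}$ be an equivalence, and suppose that $s-s'$ has leading term $at^l$, $a\ne0$. If $\Phi=1+t^j\eta+\cdots$ with $j<l$, then $\eta$ is a derivation of $U$ of degree zero. By (\ref{HH}) it is an inner derivation plus an element of $\C[c]\xi_0$. So it lifts to a graded derivation $\tilde\eta$ of $U^{(s)}$. Composing $\Phi$ with $\exp(-t^j\tilde\eta)$ and repeating, we reach $\Phi\equiv1$ modulo $t^l$. Then $a\Theta=0$, contrary to (\ref{HH}).

\sect{V. Deformability of Modules}

A $U$-module $V$, with action $\pi_0$, is {\em deformable} if $V[[t]]$ carries an action $\pi=\sum t^l\pi_l$ of $U_t$. Composition with $\pi_0$ sends $\Theta$ to a class
\[
\Theta_V\in HH^2(U,\End V)=\Ext^2_U(V,V).
\]
By Lemmas 6 and 7 this class is represented by $\frac1{12}\pi_0\circ\hat\theta$. Comparing coefficients shows that $V$ is deformable modulo $t^3$ if and only if
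\begin{equation}\label{square}
\Theta_V=\eta\cup\eta\quad\mbox{for some even }\eta\in\Ext^1_U(V,V),
\end{equation}
where $\eta$ is the class of $\pi_1$. To control the higher orders, we use Theorem 2 to replace $U_t$ by an algebra which is homogeneous in local coordinates.

We need two results on quantization. Etingof and Kazhdan \cite{EK2} construct a quantization $\cQ(\mathfrak l)=S(\mathfrak l)[[t]]$ of every Lie bialgebra $\mathfrak l$. On given symmetric powers, the $t^j$ coefficient of the product is a finite universal expression in the bracket and the cobracket, of degree $j$ in the latter. Enriquez and Halbout \cite{EH} show that a classical twist of the cobracket changes $\cQ(\mathfrak l)$, as an algebra, by an isomorphism congruent to the identity. Its coefficients are finite universal expressions in the bracket, the cobracket and the twist. Both results are proved in the language of props. They therefore apply to superspaces, and to linearly compact superspaces with completed tensor products.

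By Theorem 2, $\cQ(\hL)$ is equivalent to $U^{(s)}$ for some $s=s_1t+s_2t^2+\cdots$. Multiplicativity of the coproduct at first order gives $\bar\Delta(s_1\Theta)=0$. As in Lemma 6, $s_1\Theta$ then has a representative with values in $\hL$, so $s_1=0$ by Lemma 7 and (\ref{HH}). Lemma 6 now gives $s_2=1$. Substituting the square root $t+\cdots$ of $s$ for $t$, we obtain an isomorphism of topological rings
\begin{equation}\label{iso}
U_t\cong\cQ(\hL).
\end{equation}
It is the identity modulo $t$, and multiplies $t$ by a central unit. So it preserves deformability to any order.

Fix a finite set $\Sigma\subset\C^*$ whose elements have distinct $m$-th powers. Put
\[
\fa=\bigoplus_{a\in\Sigma}g[u],\qquad \hat\fa=\bigoplus_{a\in\Sigma}g[[u]] .
\]
The substitutions $z=ae^u$ define a homomorphism $\hL\to\hat\fa$ with dense image. We say that $V$ is {\em supported on $\Sigma$} if the action factors through $\fa/u^n\fa$ for some $n$. It is an {\em evaluation module} if one can take $n=1$.

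The expansion of (\ref{r}) at the points of $\Sigma$ is $r_Y+\varphi$. Here $r_Y$ is a fixed nonzero multiple of $\Omega/(u_1-u_2)$ on each summand, and $\varphi\in\hat\fa\,\hat\otimes\,\hat\fa$ is regular and skew. Both $r_Y$ and $r_Y+\varphi$ satisfy the classical Yang--Baxter equation. The difference of the two equations says that $\varphi$ is a classical twist of the cobracket $\delta_Y=\partial r_Y$. Hence we have homomorphisms
\begin{equation}\label{chain}
\cQ(\hL)\longrightarrow\cQ(\hat\fa,\delta)\cong\cQ(\hat\fa,\delta_Y)
\longleftarrow Y:=\cQ(\fa,\delta_Y).
\end{equation}
The algebra $Y$ is the Yangian of $\bigoplus_\Sigma g$, in the form given by $\cQ$. Up to a rescaling of $t$, it depends only on $g$ and on the number of points.

\stmt{Theorem 3}{The topologically free $U_t$-modules whose reduction modulo $t$ is supported on $\Sigma$ form a category equivalent to the corresponding category of $Y$-modules. The equivalence preserves the reduction modulo $t$. The same holds modulo any power of $t$.}

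Call a representation $\sum t^l\pi_l$ {\em continuous} if, for all $k$ and $l$, the restriction of $\pi_l$ to the $k$-th symmetric power factors through $S^k(\fa/u^n\fa)$ for some $n$. All universal expressions are continuous on $\hat\fa$. So the four algebras in (\ref{chain}) have the same continuous representations. In view of (\ref{iso}), it remains to show that continuity is automatic for $\cQ(\mathfrak l)$, where $\mathfrak l=\hL$ or $\fa$, once $\pi_0$ is supported on $\Sigma$.

Let $P_n$ be the kernel of $\mathfrak l\to\fa/u^n\fa$. Then $[P_n,P_n]=P_{2n}$. For $\hL$, note that $c$ belongs to the left side. Indeed $[ah_*,bh_*]$ is a nonzero multiple of ${\rm Res}(b\,da)\,c$, and this residue is not identically zero on any nonzero ideal of $A$.

Suppose that $\pi_0,\dots,\pi_{l-1}$ are continuous. The $t^l$ coefficient of the homomorphism condition shows that
\[
\pi_l(xy)-\pi_0(x)\pi_l(y)-\pi_l(x)\pi_0(y),\qquad x,y\in U(\mathfrak l),
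\]
is continuous on each pair of symmetric powers. Taking $x,y\in P_n$ with $n$ large gives $\pi_l(P_{2n})=0$. The same expression then gives the continuity of $\pi_l$ on each symmetric power, by induction on its degree. This proves the theorem.

In particular these categories do not depend on $\sigma$. For example, the series $A^{(4)}(0,2n)$ has no ordinary partner in the transmutation table of \cite{Z}. Theorem 3 identifies its modules of finite support with those of the untwisted algebra of $sl(1|2n+1)$.

The advantage of $Y$ is that $\delta_Y$ lowers the degree in $u$ by one. To exploit this we need the degrees of the relations of $ug[u]$.

\stmt{Lemma 9}{If $g\ne sl(2)$, then $H_2(ug[u])$ is concentrated in degree $2$.}

First let $g$ have rank at least two. Let $\omega$ be a scalar $2$-cocycle supported in degree $j\ge3$, and put $\omega_a(x,y)=\omega(xu^a,yu^{j-a})$. For positive $a+b+b'=j$ we have
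\begin{equation}\label{coc}
\omega_a(x,[y,v])+\omega_b(y,[v,x])+\omega_{b'}(v,[x,y])=0 .
\end{equation}

Suppose that $\omega$ is supported in a weight $\nu\ne0$. If $\nu$ is a root, take $x,y$ in the Cartan subalgebra and $v=e_\nu$. This gives $\omega_a(x,e_\nu)=\lambda\nu(x)$ for $a\le j-2$, with $\lambda$ independent of $a$. Subtracting a coboundary, we make $\lambda=0$.

Next take $x$ in the Cartan subalgebra, $y=e_\alpha$ and $v=e_\beta$, with $\alpha+\beta=\nu$. Whether or not $\nu$ is a root, we get
\[
\beta(x)\,\omega_b(e_\alpha,e_\beta)=\alpha(x)\,\omega_{b'}(e_\beta,e_\alpha).
\]
With skew symmetry, this shows that $\omega$ vanishes on all pairs of linearly independent weights. In the remaining pairs both weights lie on the line $\C\nu$, and one argument has degree at least two. Since $g$ is simple, that argument is a sum of brackets of vectors whose weights lie off this line. Then (\ref{coc}) gives $\omega=0$.

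So the cohomology in degree $j$ has weight zero, and is a trivial $g$-module. The Casimir operator is invertible on the coboundaries, so every class has an invariant representative $\omega_a=\lambda_a(\ ,\ )$. Skew symmetry and (\ref{coc}) give $\lambda_{j-a}=-\lambda_a$ and $\lambda_{a+b}=\lambda_a+\lambda_b$. Thus $j\lambda_1=0$, and $\omega=0$.

In rank one, $g=osp(1|2)$. Let $\mathfrak n$ be its positive nilpotent subalgebra. The algebra $\mathfrak n\ltimes ug[u]$ is defined by the Serre relations $(\ad e_1)^5e_0=0$ and $(\ad e_0)^2e_1=0$ \cite{BKM,Y}. So its second homology vanishes in degrees $j\ge3$. In these degrees it equals the space of $\mathfrak n$-coinvariants of $H_2(ug[u])$, by the Hochschild--Serre sequence. Since $\mathfrak n$ acts nilpotently, the lemma follows.

\stmt{Theorem 4}{An evaluation module $V$ is deformable if and only if $\Theta_V$ is the square of an even class in $\Ext^1_U(V,V)$.}

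Necessity is (\ref{square}). Conversely, suppose that (\ref{square}) holds. By Theorem 3, $V$ has a deformation $\pi_0+t\pi_1+t^2\pi_2$ over $Y$ modulo $t^3$.

Say that a cochain on $U(\fa)$ with values in $\End V$ has {\em weight $j$} if it is supported in total degree $j$ in $u$. Then $\pi_0$ has weight $0$. The $t^j$ coefficient of the product of $Y$ lowers the degree by $j$.

A $1$-cocycle of $\fa$ kills $[u\fa,u\fa]=u^2\fa$. The equation for $\pi_1$ therefore shows that $\pi_1$ has components of weights $0$ and $1$ only. It follows that the weight $1$ part of $\pi_1$ and the weight $2$ part of $\pi_2$ again define a deformation modulo $t^3$.

Suppose that we have a deformation modulo $t^l$, $l\ge3$, in which each $\pi_j$ has weight $j$. The obstruction to extending it lies in the weight $l$ part of $H^2(\fa,\End V)$. By Lemma 9 and the K\"unneth formula, $H_i(u\fa)$ is concentrated in degree $i$ for $i\le2$. The ideal $u\fa$ acts trivially on $\End V$, so the Hochschild--Serre sequence shows that this weight $l$ part is zero. Hence the deformation extends, with $\pi_l$ of weight $l$. By induction $V$ is deformable over $Y$, and by Theorem 3 it is deformable over $U_t$.

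When the even part of $g$ is semisimple, every finite dimensional irreducible $L$-module is an evaluation module \cite{S}. In that case Theorem 4 decides the deformability of all of them.

\begin{thebibliography}{99}
\bibitem{Z} R. B. Zhang, {\em Symmetrizable quantum affine superalgebras and their representations}, J. Math. Phys. {\bf 38} (1997) 535.
\bibitem{L} G. Lusztig, Adv. Math. {\bf 70} (1988) 237.
\bibitem{G} M. Gerstenhaber, Ann. Math. {\bf 78} (1963) 267; {\bf 79} (1964) 59.
\bibitem{D1} V. G. Drinfeld, Soviet Math. Dokl. {\bf 32} (1985) 254.
\bibitem{D2} V. G. Drinfeld, Proc. ICM (Berkeley, 1986) 798; Leningrad Math. J. {\bf 1} (1990) 321.
\bibitem{GWX} S. Gautam, C. Wendlandt and S. Xu, {\em On the uniqueness of Yangians}, arXiv:2506.21904.
\bibitem{GTL} S. Gautam and V. Toledano Laredo, Selecta Math. {\bf 19} (2013) 271.
\bibitem{CWY} K. Costello, E. Witten and M. Yamazaki, ICCM Not. {\bf 6} (2018) 46.
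\bibitem{NW} A. Negu\c t and K. Wang, {\em Folding shuffle algebras and twisted $q$-characters}, arXiv:2606.02471.
\bibitem{F} D. B. Fuks, {\em Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau (1986).
\bibitem{T} C. Teleman, Invent. Math. {\bf 134} (1998) 1.
\bibitem{K1} V. G. Kac, Adv. Math. {\bf 26} (1977) 8.
\bibitem{K2} V. G. Kac, Adv. Math. {\bf 30} (1978) 85.
\bibitem{vdL} J. W. van de Leur, Comm. Algebra {\bf 17} (1989) 1815.
\bibitem{GK} O. Gabber and V. G. Kac, Bull. Amer. Math. Soc. {\bf 5} (1981) 185.
\bibitem{Y} H. Yamane, Publ. RIMS {\bf 35} (1999) 321.
\bibitem{BKM} G. Benkart, S.-J. Kang and D. Melville, Trans. Amer. Math. Soc. {\bf 350} (1998) 3297.
\bibitem{EK6} P. Etingof and D. Kazhdan, Transform. Groups {\bf 13} (2008) 527.
\bibitem{EG} B. Enriquez and N. Geer, Selecta Math. {\bf 15} (2009) 1.
\bibitem{H} R. Hartshorne, {\em Residues and Duality}, Lecture Notes in Math. {\bf 20}, Springer (1966).
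\bibitem{EK2} P. Etingof and D. Kazhdan, Selecta Math. {\bf 4} (1998) 213.
\bibitem{EH} B. Enriquez and G. Halbout, Ann. Math. {\bf 171} (2010) 1267.
\bibitem{S} A. Savage, Math. Z. {\bf 277} (2014) 373.
\end{thebibliography}
\end{document}
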